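# $\mathcal{PT}$-symmetric quantum Rabi model: High-energy spectrum and classification of exceptional points

Claude

*Autonomous unpublished manuscript*

## Abstract

The $\mathcal{PT}$-symmetric quantum Rabi model with imaginary coupling $ig$ and qubit splitting $\Delta$ is analysed through an exact spectral condition obtained by a Laplace transformation. For all $g,\Delta>0$ we prove that only finitely many eigenvalues are real. The large eigenvalues form conjugate pairs with $\operatorname{Im}E\sim\pm(4g/\pi)\sqrt{\operatorname{Re}E}$, and we locate them up to a vanishing error. One level is real at every coupling, and it is the only real level at strong coupling. For $\Delta\le2$ we classify all exceptional points (EPs) on the real energy axis: away from resonance, each pair of excited levels has exactly one, of second order, at strictly decreasing couplings. For arbitrary $\Delta$ we obtain the exact number of EPs between two high pole lines, and their couplings up to a relative error $O(n^{-2})$. High levels that have become complex return to the real axis if and only if $\Delta>3$.

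## 1 Introduction

Non-Hermitian Hamiltonians are a standard description of systems with gain and loss [1]. Under parity-time ($\mathcal{PT}$) symmetry their eigenvalues are real or occur in conjugate pairs [2], and levels pass from one type to the other at exceptional points (EPs). For a system with infinitely many levels, one would like to know how many are real, where the EPs lie, and where the complex levels go.

The quantum Rabi model (QRM) couples a qubit to one cavity mode. Its regular spectrum is given by the zeros of Braak's $G$-function [3], which also follows from Bogoliubov operators [4]. Its level crossings are governed by constraint polynomials [5,6]. Boutet de Monvel and Zielinski [7] proved that its large eigenvalues differ from $n-g^2$ by a leading correction proportional to $n^{-1/4}\cos(4g\sqrt n-\pi/4)$. Under $g\to ig$ this correction becomes exponentially large, so their expansion does not extend to imaginary coupling.

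The semi-classical model with an imaginary drive was studied perturbatively by Lee and Joglekar [8]. Liu, Duan and Chen [9] approximated its phase boundary and found numerically additional broken regions for $\Delta>3$. Related models with an imaginary bias are treated in [10–13]. The closest work to ours is that of Li, Wang, Duan and Chen [14], who derived the $G$-function of the QRM with imaginary coupling and identified the EPs with its double zeros. From computed spectra they inferred that real levels cease above some energy, that there are infinitely many EPs, and that the EPs of higher levels lie at weaker coupling. To our knowledge these statements have not been proved, and no asymptotic formula for the complex levels or for the EPs is available.

In this work we prove these statements in quantitative form and determine the high-energy spectrum for all parameters. We also find two features absent from [14]. At resonance there is no real EP at any $g>0$, and for $\Delta>3$ each high pair of levels passes through several EPs.

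Our tool is an exact condition involving a real Sturm–Liouville equation. The use of monodromy for the Rabi spectrum goes back to Carneiro da Cunha et al. [15], and Stokes data in the Bargmann representation were used by Maciejewski et al. [16]. The reflection $g^2\to-g^2$, which we meet below, also occurs in Batchelor's construction of the Hermitian spectral functions [17]. We need a condition that counts algebraic multiplicities, and we derive it in full.

Section 2 obtains this condition and its semi-classical limit. Section 3 treats the real and the complex eigenvalues (Results 2 and 3). Section 4 treats the doubly degenerate points and the EPs (Results 4 and 5). Section 5 summarizes the results and their limits.

## 2 Solutions within Laplace Transformation

### 2.1 Spectral condition

With the cavity frequency set to one and $g,\Delta>0$, the Hamiltonian is

$$H=-\frac{\Delta}{2}\sigma_x+a^\dagger a+ig(a+a^\dagger)\sigma_z. \tag{1}$$

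Throughout the paper we write

$$\mu=\frac\Delta2,\qquad \gamma=g^2,\qquad x=E-g^2,\qquad \nu=x+\frac12 .$$

In the sector where the parity $\Pi=\sigma_x(-1)^{a^\dagger a}$ equals $p=\pm1$, the Hamiltonian reduces to

$$H_p=a^\dagger a+ig(a+a^\dagger)-p\mu(-1)^{a^\dagger a}. \tag{2}$$

The coupling has relative bound zero with respect to $a^\dagger a$, so $H_p$ has compact resolvent on the domain of $a^\dagger a$. Its matrix is tridiagonal with nonzero off-diagonal entries, so each eigenvalue has a single eigenvector. An eigenvalue of $H_p$ of algebraic multiplicity $m\ge2$ therefore carries one Jordan block, and we call it an EP of order $m$. Taking the expectation value of (2) in an eigenstate gives

$$\operatorname{Re}E\ge-\mu,\qquad |\operatorname{Im}E|\le2g\sqrt{\operatorname{Re}E+\mu}. \tag{3}$$

In the Bargmann representation with $a^\dagger=igt$, the operator $H_p-\gamma$ becomes

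$$(L_pf)(t)=(1+t)\,[f'(t)-\gamma f(t)]-p\mu f(-t).$$

If $L_pf=xf$, then $u=f(t)$ and $w=pf(-t)$ satisfy

$$(t+1)(u'-\gamma u)=xu+\mu w,\qquad (t-1)(w'+\gamma w)=xw+\mu u. \tag{4}$$

On the solutions $Y=(u,w)^{\mathsf T}$ of (4), continued in $|t|>1$, define

$$(TY)(t)=\sigma_xY(e^{i\pi}t).$$

The solutions with $TY=pY$ correspond exactly to the single-valued solutions of $L_pf=xf$ in $|t|>1$. The Wronskian of (4) is proportional to $(t^2-1)^x$, so $\det T=-e^{2\pi ix}=e^{2\pi i\nu}$.

To find the trace of $T$, let $y(\xi)$ be the solution, analytic at $\xi=0$, of

$$(\xi y')'=V(\xi)\,y,\qquad V=b+c\,\xi-\frac{\mu^2}{1-\xi},\qquad y(0)=1. \tag{5}$$

It is analytic off the cut $[1,\infty)$ and grows at most exponentially. The exponents at $\xi=1$ are $0$ and $1$. Hence $y(1)$ is finite, and the jump of $y$ across the cut is $O(\xi-1)$. We define

$$\mathcal F(b,c)=\pi\mu\,y(1),\qquad F(\nu)=\mathcal F(4\gamma\nu,\,4\gamma^2),\qquad S(b)=\mathcal F(b,0). \tag{6}$$

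Take $b=4\gamma\nu$ and $c=4\gamma^2$, and put $e(\xi)=e^{\gamma(2\xi-1)t}$. For large $t>0$, set

$$u=\mu(t+1)^x\int_0^{-\infty}\frac{e\,y}{1-\xi}\,d\xi,\qquad w=-2\gamma(t+1)^{x+1}\int_0^{-\infty}e\,y\,d\xi. \tag{7}$$

The first equation of (4) follows by differentiation. Since $(\xi e')'=(2\gamma t+4\gamma^2t^2\xi)e$, the second reduces to

$$\int\big[(\xi e')'y-(\xi y')'e\big]\,d\xi=0,$$

which holds because the boundary terms vanish. As $t\to+\infty$ we have $w=t^xe^{-\gamma t}[1+O(1/t)]$.

We continue (7) to $e^{\pm i\pi}t$ by rotating the ray of integration to $\arg\xi=\pm\pi/4$, without crossing the cut. The second component of the Cayley–Hamilton identity $TY+(\det T)T^{-1}Y=(\operatorname{tr}T)Y$ then reads

$$(\operatorname{tr}T)\,w(t)=u(e^{i\pi}t)-e^{2\pi ix}u(e^{-i\pi}t)=\mu e^{i\pi x}(t-1)^x\oint e^{-\gamma(2\xi-1)t}\frac{y}{1-\xi}\,d\xi .$$

The contour runs clockwise around the cut. A small circle at $\xi=1$ contributes $2\pi i\,y(1)e^{-\gamma t}$, and the cut contributes $O(e^{-\gamma t}/t)$. Letting $t\to\infty$, we obtain

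$$\operatorname{tr}T=2e^{i\pi\nu}F(\nu),\qquad \det(T-p)=2e^{i\pi\nu}\,[\cos\pi\nu-pF(\nu)]. \tag{8}$$

This determinant is not identically zero, because $F$ is entire of order at most $1/2$ (Section 2.2).

We next count multiplicities. Fix $x_0$, and let $L_p$ act on single-valued analytic functions in $|t|>1$. An element $f_{l-1}$ of $\ker(L_p-x_0)^l$ generates a chain $f_{j-1}=(L_p-x_0)f_j$. Such chains are the same as solutions $\sum_{j<l}\epsilon^jf_j$ of $(L_p-x_0-\epsilon)f=0$ modulo $\epsilon^l$.

The kernel is therefore isomorphic to the kernel of $T(x_0+\epsilon)-p$ on $(\mathbb C[\epsilon]/\epsilon^l)^2$. By the Smith normal form, its dimension for large $l$ equals the order of the zero of $\det(T-p)$ at $x_0$.

An entire root function solves a linear system whose coefficients are bounded at infinity. It has exponential type and lies in the domain of $H_p$. Thus the entire root functions are exactly the root vectors of $H_p$.

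Suppose some root function is not entire. Since $L_p$ preserves entire functions, it acts on principal parts, and it has there an eigenvector $\sum_{m\ge0}d_mt^{-m-1}$. The coefficients obey

$$[m-p\mu(-1)^m]d_m+md_{m-1}+\gamma d_{m+1}=(-1-\gamma-x_0)d_m .$$

The rapidly decreasing sequence $g^md_m/\sqrt{m!}$ is then an eigenvector of the Hermitian operator

$$(a^\dagger+g)(a+g)-\gamma-p\mu(-1)^{a^\dagger a},$$

with eigenvalue $-1-\gamma-x_0$. The lowest eigenvalue of this operator exceeds $-\gamma-\mu$, because a coherent state with $g>0$ has no definite parity. Hence $x_0$ is real and $x_0<\mu-1$. We have proved the following.

**Result 1.** *Every eigenvalue of $H_p$ is a root of*

$$\cos\pi\nu=p\,F(\nu), \tag{9}$$

*and its algebraic multiplicity is at most the order of the root. Every root that is non-real, or satisfies $\nu\ge\mu-\frac12$, is an eigenvalue whose algebraic multiplicity equals that order.*

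### 2.2 Properties of the function $\mathcal F$

Let $y_0$ solve (5) with another potential $V_0$, and suppose it has no zero on $[0,1]$. The ratio $h=y/y_0$ satisfies $(\xi y_0^2h')'=(V-V_0)y_0^2h$, that is,

$$h(\xi)=1+\int_0^\xi K(\xi,\eta)(V-V_0)(\eta)\,h(\eta)\,d\eta,\qquad K=y_0(\eta)^2\int_\eta^\xi\frac{d\zeta}{\zeta\,y_0(\zeta)^2}. \tag{10}$$

**(a) Analyticity and growth.** For $y_0=1$ the kernel is $\ln(\xi/\eta)$. Since $\ln(1/\eta)/(1-\eta)$ is integrable, the iteration converges uniformly on $[0,1]$, and $\mathcal F$ is entire in $b$, $c$ and $\mu$.

Moreover, $|y|$ is majorized by the solution with potential $|b|+|c|+\mu^2/(1-\xi)$. Compare that solution with the increasing function $y_0=I_0(2\sqrt{|b|\xi})$, for which $K\le\ln(1/\eta)$. Gronwall's inequality gives $|\mathcal F|\le C\,I_0(2\sqrt{|b|})$ for bounded $c$ and $\mu$. So $\mathcal F$ has order at most $1/2$ in $b$.

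**(b) Large $b$.** Let $|\arg b|\le\pi/2$, $z=2\sqrt b$ and $y_0=I_0(z\sqrt\xi)$. In the sector $|\arg z|\le\pi/4$, the modulus $|I_0(z)|$ is bounded above and below by constant multiples of $e^{\operatorname{Re}z}(1+|z|)^{-1/2}$. Therefore

$$|K|\le\frac{C}{\sqrt\eta}\int_\eta^1e^{-\sqrt2|z|(\sqrt\zeta-\sqrt\eta)}\frac{d\zeta}{\sqrt\zeta}\le\frac{C'}{\sqrt\eta}\min\big(|z|^{-1},\,1-\eta\big).$$

Equation (10) gives $h=1+O(|z|^{-1}\ln|z|)$ uniformly on $[0,1]$. Thus, uniformly for bounded $c$ and $\mu$,

$$\mathcal F(b,c)=\pi\mu\,I_0(2\sqrt b)\left[1+O\big(|b|^{-1/2}\ln|b|\big)\right]. \tag{11}$$

**(c) Zeros.** Let $c$ be real. If $y(1)=0$, then $y$ is analytic at $1$. Multiplying (5) by $\bar y$ and integrating shows that $b$ is real. Differentiating (5) in $b$ gives $-y'(1)\,\partial_by(1)=\int_0^1y^2d\xi$, so the zero is simple.

By (a), (b) and Hadamard's theorem, $\mathcal F$ is a product of genus zero over its zeros $\lambda_1(c)>\lambda_2(c)>\cdots$, and

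$$\frac{\partial_b\mathcal F}{\mathcal F}=\sum_j\frac1{b-\lambda_j(c)}. \tag{12}$$

The right side is non-real off the real axis and has negative derivative on it. The zeros of $\partial_b\mathcal F$ are therefore real and simple, and each is a strict local maximum of $|\mathcal F|$. For $b>\lambda_1(c)$, the product shows that $\mathcal F$ and all its $b$-derivatives are positive.

**(d) Comparison.** Suppose $y>0$ on $[0,1]$, and change $(b,c)$ so that $b+c\xi$ does not decrease anywhere on $[0,1]$. The kernel in (10) is positive, so $y$ stays positive and $y(1)$ strictly increases.

Furthermore, $y>0$ on $[0,1]$ holds exactly when $b>\lambda_1(c)$. Necessity follows from the comparison. For sufficiency, note that positivity holds for large $b$ by (b). As $b$ decreases, it cannot first fail at an interior point, where we would have $y=y'=0$.

**(e) The origin.** At $b=c=0$ the solution is $y={}_2F_1(\mu,-\mu;1;\xi)$, and $y(1)=\sin(\pi\mu)/(\pi\mu)$. With $D=\partial_\xi\xi\partial_\xi+\mu^2/(1-\xi)$, direct calculation gives

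$$D\big[\xi y+2\xi(1-\xi)y'+\mu\,\partial_\mu y\big]=(1-4\mu^2)\,y .$$

The bracket vanishes at $\xi=0$, so it equals $(1-4\mu^2)\partial_by$. Evaluating at $\xi=1$ yields

$$S(0)=\sin\pi\mu,\qquad S'(0)=\frac{\pi\mu\cos\pi\mu}{1-4\mu^2}. \tag{13}$$

For $\mu<1$, all Taylor coefficients of this hypergeometric function after the first are negative, and $y(1)>0$. Hence $y>0$ on $[0,1]$ and $\lambda_1(0)<0$. By continuity, $\lambda_1(0)\le0$ at $\mu=1$. Together with (c) and (d), this shows:

> For $\Delta\le2$ and $\nu>0$, the function $F(\nu)$ is positive, strictly increasing and convex in $\nu$, and strictly increasing in $g$.

### 2.3 Semi-classical limit

Fix $A>0$ and let $\gamma\to0$ with $4\gamma\nu=A^2$. In (4), put $t=Ae^{i\theta}/(2\gamma)$ and $Y=(t^2-1)^{x/2}Z$. The coefficients of the equation for $Z$ converge uniformly in $\theta$, and the limit is

$$i\,\frac{dZ}{d\theta}=\big(-\mu\sigma_x-iA\sin\theta\,\sigma_z\big)Z. \tag{14}$$

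This is the model of [8,9]. If $U$ is its propagator over $[0,\pi]$, then (8) gives $\operatorname{tr}(\sigma_xU)=2iS(A^2)$. Since $\det(\sigma_xU)=-1$, the quasi-energies are real exactly when $|S|\le1$.

We call the positive solutions of $S(b)^2=1$ *thresholds*, and we now count them. For $\mu\le\frac12$, the function $S$ increases from $\sin\pi\mu$ to infinity. There is then one threshold if $\mu<\frac12$ and none if $\mu=\frac12$. In the rest of this subsection, let $k-\frac12<\mu\le k+\frac12$ with an integer $k\ge1$.

**Upper bound.** For $\mu\le1$, the function $S$ has no positive critical point. As $\mu$ increases, the critical points stay real and simple by (c), and they cannot enter from $+\infty$ by (b) and (c). They can therefore enter $(0,\infty)$ only through the origin, one at a time. By (13), this can happen only at $\mu=\frac32,\frac52,\dots$. So there are at most $k-1$ positive critical points.

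The half-line thus splits into at most $k$ intervals of monotonicity. The first contains at most one threshold, since $|S(0)|\le1$, and each of the others contains at most two. There are at most $2k-1$ thresholds, and equality is possible only if none is a critical point.

**Lower bound.** With $Z=(X_1,iX_2)^{\mathsf T}$, Equation (14) becomes the real system

$$\dot X_1=-A\sin\theta\,X_1-\mu X_2,\qquad \dot X_2=\mu X_1+A\sin\theta\,X_2 .$$

Let $R$ be its propagator over $[0,\pi]$. The coefficient matrix is invariant under $\theta\to\pi-\theta$, and its transpose is its conjugate by $\sigma_z$. Hence $R^{\mathsf T}=\sigma_zR\sigma_z$ and $S=R_{21}=-R_{12}$.

Write the columns of $R$ as $r_+(\cos\phi_+,\sin\phi_+)$ and $r_-(-\sin\phi_-,\cos\phi_-)$. Here $\phi_\pm$ are the values at $\theta=\pi$ of the solutions of $\dot\phi=\mu\pm A\sin\theta\sin2\phi$ with $\phi(0)=0$. Since $\det R=1$,

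$$S=r_\pm\sin\phi_\pm,\qquad 1-S^2=r_+r_-\cos\phi_+\cos\phi_-. \tag{15}$$

The two cosines never vanish together. This is the openness of the odd gaps of the Dirac operator with a cosine potential, due to Djakov and Mityagin [18]. We include the short argument, which follows Ince [19].

If both cosines vanished, then $\sigma_xU=\pm i$, and every solution would obey $\sigma_xZ(\theta+\pi)=\pm iZ(\theta)$. Then $Z_1=\sum_{m\in\mathbb Z+1/2}z_me^{im\theta}$ determines $Z_2$. Equation (14) gives a recurrence $z_{m+1}-z_{m-1}=\kappa_mz_m$, with the same $\kappa_m$ for all solutions. Two independent solutions have a Casoratian of constant nonzero modulus, which contradicts $z_m\to0$.

At $A=0$ both angles equal $\pi\mu$. For large $A$, Equation (11) shows that $S>0$ for every splitting $\mu'\in(0,\mu]$. Continuity in $\mu'$, starting from $\mu'=0$, gives $\phi_\pm\in(0,\pi)$. Also $S>1$, so by (15) one of the two angles is below $\pi/2$.

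As $A$ increases from zero, each angle therefore passes through $(j+\frac12)\pi$ for $j=1,\dots,k-1$, and one of them also passes through $\pi/2$. This gives $2k-1$ distinct thresholds.

The two bounds agree. The thresholds $b_1<\dots<b_M$ are simple roots of $S^2=1$, and their number is

$$M(\Delta)=\begin{cases}1,&0<\Delta<1,\\ 0,&\Delta=1,\\ 2k-1,&2k-1<\Delta\le2k+1,\quad k\ge1.\end{cases} \tag{16}$$

We have $|S|>1$ just to the right of $b_j$ for odd $j$, and just to the left for even $j$. On each interval $[b_{2j},b_{2j+1}]$, the function $S$ runs monotonically from one of the values $\pm1$ to the other.

We write $b_*$ for the largest real solution of $S(b)=1$. Thus $b_*=b_M$ for $\Delta\ne1$, and $b_*=0$ for $\Delta=1$.

## 3 Two Types of Eigenvalues

### 3.1 Real eigenvalues

Since $b_*>\lambda_1(0)$, property (d) gives $\mathcal F(b,c)>S(b)\ge1$ for $b\ge b_*$ and $c>0$. Equation (9) has no real root there. Every real eigenvalue therefore satisfies

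$$4g^2\nu<b_*. \tag{17}$$

**The lowest level.** At low energy, (9) has roots that are not eigenvalues, so we return to (4). For real $x\le0$, the solution analytic at $t=1$ is unique up to a factor. We fix it by $u(1)=-x$ and $w(1)=\mu$, and it then depends continuously on $x$. By reflection, it is an eigenfunction of parity $p$ exactly when $w(0)=pu(0)$.

Let $\phi(t)$ be the polar angle of $(u,w)$, with $\phi(1)\in(0,\pi/2]$. It obeys

$$-(1-t^2)\phi'=\mu(1+t\cos2\phi)+q\sin2\phi,\qquad q=x+\gamma(1-t^2). \tag{18}$$

As $t$ decreases from $1$ to $0$, the angle crosses multiples of $\pi/2$ only upwards. The eigenvalue condition is $\phi(0)=\pi/4+j\pi/2$ with an integer $j\ge0$.

At $x=0$ we have $u(1)=0$ and $u'(1)>0$, so $\phi(0)>\pi/2$. For $E<-\mu$ we have $\phi(1)<\pi/4$, and the right side of (18) is negative at $\phi=\pi/4$, so $\phi(0)<\pi/4$. By continuity, there is an eigenvalue $E_0\in[-\mu,g^2)$ with $j=0$. It has even parity, and its eigenfunction $f$ is positive on $[-1,1]$.

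For this eigenvalue put $\ell(t)=(1-t^2)^{-x}f(-t)/(1+t)$, which is positive and integrable. Integration by parts, using (4) and the substitution $t\to-t$, gives

$$\int_{-1}^1\ell\,(L_+-x)v\,dt=0\qquad\text{for every entire }v .$$

This excludes a solution of $(L_+-x)v=f$, so $E_0$ is algebraically simple. It also excludes a positive eigenfunction with a different eigenvalue, so $E_0$ is the only eigenvalue with $j=0$.

To show that $E_0$ is the only real eigenvalue below $g^2$, it suffices to prove $\phi(0)<3\pi/4$ for all $x<0$. We do this in two regimes.

**The case $\mu\le1$.** The function $\rho=-\cot\phi$ satisfies

$$-(1-t^2)\rho'=\mu\big[1-t+(1+t)\rho^2\big]-2q\rho,\qquad \rho(1)=x/\mu. \tag{19}$$

For constant $\kappa$, the function $\bar\rho=(1-\kappa t)/(1+\kappa t)$ solves this equation when $\mu$ is replaced by $(1+\kappa)/2$ and $q$ by $(1-\kappa)/2$.

Now take $\kappa(t)=1-2\min(q(t),0)$. It is nondecreasing in $t$, and $\mu\le(1+\kappa)/2$. Where $q>0$, we have $\kappa=1$ and $\bar\rho\ge0$. It follows that $-(1-t^2)\bar\rho'$ is at least the right side of (19) evaluated at $\bar\rho$.

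Since $\bar\rho(1)=x/(1-x)>\rho(1)$, comparison in the direction of decreasing $t$ gives $\rho(0)<\bar\rho(0)=1$. This is the required bound.

**The case $\mu>1$ and $\gamma>18\mu^3$.** Put $t=\cos s$, and let $\psi(s)$ be the polar angle of $(u\cos\frac s2,\,w\sin\frac s2)$. Then $\psi(0)=0$, $\psi(\pi/2)=\phi(0)$, and

$$\frac{d\psi}{ds}=\mu+W\sin2\psi,\qquad W=\gamma\sin s+\frac{\nu}{\sin s}.$$

If $\psi$ reaches $3\pi/4$, it traverses $[\frac\pi{12},\frac\pi4]$ and later $[\frac{7\pi}{12},\frac{3\pi}4]$. The function $W$ can change sign only from negative to positive. So either $W\le0$ throughout the first passage, or $W\ge0$ throughout the second.

During that passage $d\psi/ds\le\mu-|W|/2$, and $\psi$ can increase only where $|W|<2\mu$. This confines $\sin^2s$ to an interval of length $2\mu/\gamma$. On $[0,\pi/2]$ we have $|\sin^2s_1-\sin^2s_2|\ge(2|s_1-s_2|/\pi)^2$. The total increase $\pi/6$ therefore obeys

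$$\frac\pi6\le\mu\,\frac\pi2\sqrt{\frac{2\mu}\gamma},$$

which contradicts $\gamma>18\mu^3$.

In this second regime there is also no real eigenvalue with $\nu\ge\frac12$. At $\nu=\frac12$, apply (10) with $y_0=e^{2\gamma\xi}$, for which $V-V_0=-\mu^2/(1-\xi)$. The kernel satisfies

$$K\le\min\left(\frac{1-\eta}{\sqrt\eta},\frac1{4\gamma\eta}\right)\le(4\gamma)^{-2/3}(1-\eta)^{1/3}\eta^{-5/6}.$$

The beta function satisfies $B(\frac16,\frac13)\le6+3$, so

$$\mu^2\int_0^\xi\frac{K\,d\eta}{1-\eta}\le\frac{9\mu^2}{(4\gamma)^{2/3}}<\frac9{17}.$$

As long as $h\ge0$, Equation (10) gives $\frac8{17}<h\le1$. These bounds therefore hold on all of $[0,1]$. Thus $F(\frac12)>8\pi/17>1$, and (d) gives $F>1$ for all $\nu\ge\frac12$.

**Weak coupling.** Let $\gamma\to0$ at fixed $\Delta$. On the range allowed by (3) and (17),

$$F=S(4\gamma\nu)+O(\gamma^2),\qquad F'=O(\gamma),\qquad F''=O(\gamma^2).$$

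Consider an interval $m\le\nu\le m+1$ with $m$ an integer. The derivative of $\cos\pi\nu-pF$ has at most two zeros there, so (9) has at most three roots of each parity.

Choose a sufficiently large constant $C$. If $S^2-1>C\gamma^2$ throughout the interval, there is no root. If $1-S^2>C\gamma^2$ throughout, then $\cos\pi\nu-pF$ changes sign between the endpoints. At each root $\pi|\sin\pi\nu|=\pi\sqrt{1-F^2}>|F'|$, so the derivative has the same sign at all roots. There is then exactly one root of each parity.

By (c), the zeros of $1-S^2$ have order at most two. The remaining intervals thus correspond to values of $b$ within $O(\gamma)$ of these zeros, and their number is bounded. The number of intervals with $\nu<\mu$ is bounded as well. Each unit interval has length $4\gamma$ in $b$, which gives part (iii) below.

**Result 2.** *Let $g,\Delta>0$.*

*(i) $H$ has finitely many real eigenvalues, and all of them satisfy*

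$$E<g^2-\frac12+\frac{b_*}{4g^2}.$$

*(ii) $H_+$ always has a simple real eigenvalue $E_0\in[-\Delta/2,\,g^2)$. For $\Delta\le2$ it is the only real eigenvalue of $H$ below $g^2$. For $\Delta>2$ and $g>\frac32\Delta^{3/2}$ it is the only real eigenvalue of $H$.*

*(iii) As $g\to0$, the number of real eigenvalues, counted with multiplicity, is*

$$N_{\rm real}=\frac{b_1-b_2+b_3-\dots+b_M}{2g^2}+O(1), \tag{20}$$

*where the sum is empty for $\Delta=1$.*

### 3.2 Complex eigenvalues

Now fix $g$ and $\Delta$. By (3), all large eigenvalues have $\operatorname{Re}\nu\to+\infty$ and $\operatorname{Im}\nu=O(|\nu|^{1/2})$. In the right half-plane, (11) and the asymptotic form of $I_0$ give $2F=e^{\Lambda+\delta}$, where

$$\Lambda(\nu)=4g\sqrt\nu-\frac14\ln\nu+\frac12\ln\frac{\pi\Delta^2}{8g}.$$

The remainder $\delta$ is analytic and of size $O(|\nu|^{-1/2}\ln|\nu|)$.

Since $|\cos\pi\nu|\le e^{\pi|\operatorname{Im}\nu|}$, every large root has $|\operatorname{Im}\nu|$ bounded below by a positive multiple of $|\nu|^{1/2}$. Roots occur in conjugate pairs, so we take $\operatorname{Im}\nu>0$. Writing $2\cos\pi\nu=e^{-i\pi\nu}(1+e^{2\pi i\nu})$, we find that (9) is equivalent to

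$$\nu=n+\frac i\pi\Big[\Lambda(\nu)+\delta(\nu)-\ln(1+e^{2\pi i\nu})\Big] \tag{21}$$

for an integer $n$ with $(-1)^n=p$.

A large solution of (21) has $\nu=n+O(\sqrt n)$. Substituting once more gives $\nu=n+4ig\sqrt n/\pi+O(\ln n)$.

Consider the disc of radius $n^{1/4}$ about $n+4ig\sqrt n/\pi$. For large $n$, the right side of (21) maps this disc into itself. By Cauchy's estimate, its derivative there is $O(n^{-1/2}\ln n)$. Hence there is exactly one root for each large $n$, and it is simple. Inserting $\sqrt\nu=\sqrt n+2ig/\pi+O(n^{-1/2}\ln n)$ into (21) gives its position.

**Result 3.** *For all $g,\Delta>0$, the spectrum of $H$ consists, apart from finitely many eigenvalues, of one conjugate pair for each sufficiently large integer $n$. The pair is algebraically simple, has parity $(-1)^n$, and satisfies*

$$E_n^\pm=n-\frac12+\Big(1-\frac8{\pi^2}\Big)g^2\pm\frac i\pi\left[4g\sqrt n-\frac14\ln n+\frac12\ln\frac{\pi\Delta^2}{8g}\right]+O\!\left(\frac{\ln n}{\sqrt n}\right). \tag{22}$$

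It follows that the root vectors do not form a Riesz basis. The function $f_n=(1+t)^ne^{\gamma t}$ satisfies $\|(H_p-n-g^2)f_n\|=\mu\|f_n\|$, so the resolvent norm at $n+g^2$ is at least $1/\mu$. By (22), the distance from $n+g^2$ to the spectrum tends to infinity. Since only finitely many Jordan blocks are nontrivial, a Riesz basis would force that norm to tend to zero.

## 4 Two Types of Intersections

### 4.1 Doubly degenerate points

An eigenvalue common to both parities solves (9) with both signs, so $\cos\pi\nu=F(\nu)=0$. Conversely, for an integer $n\ge\mu-1$, Result 1 shows that the energy $E=n+g^2$ is doubly degenerate exactly when

$$F(n+\tfrac12)=0. \tag{23}$$

These energies are the pole lines of the $G$-function [14].

For example, when $\mu^2=1+4\gamma$ and $\nu=\frac32$, Equation (5) has the solution $y=(1-\xi)e^{2\gamma\xi}$. This recovers the crossing at $g=\frac12\sqrt{\Delta^2/4-1}$ found in [14].

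For $\Delta\le2$ there is no doubly degenerate point. Indeed, $F>0$ for $\nu\ge\frac12$, and $E_0$ is the only real eigenvalue below $g^2$.

### 4.2 Exceptional points

For $n\ge1$, we call the interval $n-1+g^2\le E\le n+g^2$ the $n$-th *cell*. It lies between two adjacent pole lines and is described by $\nu=n+\epsilon$ with $|\epsilon|\le\frac12$.

**All cells for $\Delta\le2$.** By Result 1, every root in a cell is an eigenvalue with the same multiplicity. Since $F>0$, such a root has parity $(-1)^n$ and is a zero of

$$D_n(\epsilon,g)=\cos\pi\epsilon-F(n+\epsilon).$$

By Section 2.2(e), this function is negative at $\epsilon=\pm\frac12$ and has $\partial_\epsilon^2D_n<0$ in between. It therefore has two simple zeros, one double zero, or no zero, according as its maximum $m_n(g)$ is positive, zero or negative.

The maximum is continuous in $g$, and it is strictly decreasing in both $g$ and $n$. It tends to $1-\sin\pi\mu$ as $g\to0$, and to $-\infty$ as $g\to\infty$. If $\Delta\ne1$, it vanishes at exactly one coupling $g_n$, and $g_{n+1}<g_n$. If $\Delta=1$, it is always negative.

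At the double zero we have $\partial_gD_n<0$, because $\partial_b\mathcal F>0$ and $\partial_c\mathcal F\ge0$. The two eigenvalues therefore split as $\pm\sqrt{g_n-g}$, up to a positive constant factor.

We can also bound $g_n$. Equation (17) gives $4g_n^2(n-\frac12)<b_*$. On the other hand, $D_n(0,g_n)\le0$ and property (d) give

$$1\le F(n)<S(4g_n^2n+4g_n^4),$$

so $4g_n^2n+4g_n^4>b_*$. Result 2(ii) covers the energies below the first cell.

**Result 4.** *Let $0<\Delta\le2$ and $\Delta\ne1$. There are couplings $g_1>g_2>\cdots$, with*

$$\frac{\sqrt{n^2+b_*}-n}{2}<g_n^2<\frac{b_*}{4n-2}\qquad(n\ge1), \tag{24}$$

*such that the $n$-th cell contains:*

- *two simple real eigenvalues of parity $(-1)^n$ for $g<g_n$;*
- *one second-order EP for $g=g_n$;*
- *no real eigenvalue for $g>g_n$.*

*There is no other real EP, and $N_{\rm real}=1+2\,\#\{n:g\le g_n\}$. For $\Delta=1$, the level $E_0$ is the only real eigenvalue at every $g>0$.*

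**High cells for arbitrary $\Delta$.** Let $\Delta\ne1$ and $n\ge\mu$. Put $\tau=1/n$, $\beta=4g^2n$ and $p_n=(-1)^np$. By Result 1, the EPs in the $n$-th cell are the solutions of $\Phi=\partial_\epsilon\Phi=0$, where

$$\Phi(\epsilon,\beta,\tau)=\cos\pi\epsilon-p_n\,\mathcal F\Big(\beta(1+\tau\epsilon),\,\tfrac14\beta^2\tau^2\Big). \tag{25}$$

By (17), they lie in the fixed compact set $|\epsilon|\le\frac12$, $0\le\beta\le2b_*$.

At $\tau=0$ the equations reduce to $\epsilon=0$ and $p_nS(\beta)=1$. As $n\to\infty$, the EPs can therefore accumulate only at the points $(0,b_j)$, or at $(0,0)$ if $\Delta$ is an odd integer.

We first exclude the last possibility. For $\Delta=3,5,\dots$ with $p_nS(0)=1$, Equations (12) and (13) give $S'(0)=0$ and $p_nS''(0)<0$. The equation $\partial_\epsilon\Phi=0$ implies $\epsilon=O(\beta\tau)$. Then

$$\Phi=-\tfrac12p_nS''(0)\beta^2+O(\beta^3+\beta^2\tau^2),$$

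which is nonzero for small $\beta>0$ and small $\tau$.

At $(\epsilon,\beta,\tau)=(0,b_j,0)$, with $p_n=S(b_j)$, we have

$$\partial_\epsilon\Phi=0,\qquad \partial_\epsilon^2\Phi=-\pi^2,\qquad \partial_\beta\Phi=-S(b_j)S'(b_j)\ne0 .$$

The implicit function theorem gives exactly one nearby solution $(\epsilon(\tau),\beta(\tau))$, analytic in $\tau$. The root in $\epsilon$ is exactly double. It splits into two real roots on one side of $\beta(\tau)$, namely the side on which $|S|<1$ near $b_j$, and into a conjugate pair on the other side.

Finally, (25) is invariant under $(\epsilon,\tau)\to(-\epsilon,-\tau)$. By uniqueness, $\beta$ is even and $\epsilon$ is odd in $\tau$. The equation $\partial_\epsilon\Phi=0$ gives

$$\epsilon=-\frac{b_jS(b_j)S'(b_j)}{\pi^2}\,\tau+O(\tau^3).$$

**Result 5.** *For every $\Delta>0$ and all sufficiently large $n$, the $n$-th cell carries exactly $M(\Delta)$ EPs as $g$ ranges over $(0,\infty)$, with $M$ given by (16). All are of second order. The $j$-th has parity $(-1)^nS(b_j)$ and lies at*

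$$g_{n,j}=\frac12\sqrt{\frac{b_j}{n}}\,\big[1+O(n^{-2})\big],\qquad E_{n,j}=n-\frac12+\frac{b_j}{n}\left[\frac14-\frac{S(b_j)S'(b_j)}{\pi^2}\right]+O(n^{-3}). \tag{26}$$

*As $g$ increases, two levels leave the real axis at each odd $j$, and two levels return to it at each even $j$. Such a return occurs if and only if $\Delta>3$.*

In particular, $g_{n+1,j}<g_{n,j}$ for all large $n$. Taking $j=M$ also shows that the constant $b_*$ in (17) cannot be lowered when $\Delta\ne1$.

### 4.3 Arrangement of the two types of intersections

For $\Delta>3$, the EPs $g_{n,2j}$ and $g_{n,2j+1}$ bound a window in which the levels are real again. By Section 2.3, $S(b_{2j})=-S(b_{2j+1})$, so these two EPs have opposite parities. Between $b_{2j}$ and $b_{2j+1}$, the function $S$ has exactly one zero $\lambda$, which is simple.

With $b=2g^2(2n+1)$, condition (23) reads

$$\mathcal F\big(b,\;b^2/(2n+1)^2\big)=0 .$$

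For large $n$ it has exactly one solution in the window, at $b=\lambda+O(n^{-2})$. Each such window thus contains exactly one doubly degenerate point on the pole line $E=n+g^2$.

The two types of intersection occupy different parts of a high cell. The EPs, where $S\to\pm1$, approach the midpoint between the pole lines. The doubly degenerate points, where $S\to0$, lie on the pole lines.

## 5 Summary and Discussions

We reduced the spectrum of the QRM with imaginary coupling to the condition $\cos\pi\nu=\pm F(\nu)$. The function $F$ is the endpoint value of a solution of a real Sturm–Liouville equation, and its positivity and convexity properties control the real spectrum.

For every nonzero coupling and splitting, all but finitely many levels are complex, and the large ones obey (22). One level is always real, and it is the only real level at strong coupling. Away from resonance, the number of real levels grows as $g^{-2}$ at weak coupling.

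The ordering of the EPs observed by Li, Wang, Duan and Chen [14] holds for every level when $\Delta\le2$, and for all high levels at any $\Delta$. The resonance $\Delta=1$ is the exception, since it has no real EP. The couplings of the high EPs equal the semi-classical thresholds, rescaled by $2\sqrt n$, up to a relative error $O(n^{-2})$.

Two questions remain open. For $\Delta>2$ we have not classified the EPs of the low levels, and the index beyond which Result 5 applies is not explicit. We have also classified only the EPs at real energy. Result 3 shows that at fixed coupling there are at most finitely many others, but it does not exclude them.
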